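\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\boite}{\hfill\rule{2mm}{2mm}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Lower bounds and exact rates in $H^2$-rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
We sharpen a lower bound of Baratchart, Chevillard and Qian in $H^2$-rational approximation. We prove their conjecture that, for Cauchy integrals on symmetric contours, the $L^2$ and uniform errors in degree $n$ agree up to a factor $O(\sqrt{n+1})$, and we show that this factor is optimal. It can be removed on geodesic arcs, and for functions with finitely many algebraic branchpoints. For the latter, the rational and meromorphic errors in every $L^p$ lie between two constant multiples of $\exp(-2n/\mathrm{cap})$, where $\mathrm{cap}$ is the minimal condenser capacity. No genericity assumption is made.

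{\it Classification numbers (AMS):} 30E10, 41A20, 41A25, 47B35.

\tableofcontents

\section{Introduction}
Least squares rational approximation on the circle underlies the identification and reduction of linear systems. Any approximant gives an upper bound on the optimal error, but it takes a lower bound to certify that the approximant is good. Let $f$ be holomorphic outside a compact subset of the unit disk and vanish at infinity. Write $\rho_{n,2}$ and $\rho_{n,\infty}$ for its errors of best rational approximation of degree $n$ in $L^2$ and $L^\infty$, and $s_n$ for the singular values of its Hankel operator. Then $\rho_{n,2}\le s_n\le\rho_{n,\infty}$, and only $s_n$ comes from a linear eigenvalue problem.

Baratchart, Chevillard and Qian \cite[thm.~4]{BCQ} proved that
\begin{equation}\label{old}
\rho_{n,2}\ge\frac1{\sqrt{n+1}}\,\min_{j\le n}\frac{s_j}{\|v_j\|_\infty},
\end{equation}
where the $v_j$ are orthonormal singular vectors. For Cauchy integrals on a hyperbolic geodesic arc they deduced \cite[thm.~6]{BCQ} that
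\begin{equation}\label{chain}
c\,\rho_{n,\infty}\le s_n\le C\sqrt{n+1}\,\rho_{n,2}.
\end{equation}
They conjectured that \eqref{chain} holds on every symmetric contour, the model case being a function with finitely many branchpoints. They also asked whether the factor $\sqrt{n+1}$ is needed.

For functions with branchpoints, the errors are known in the $n$-th root sense. If $1/\tau$ is the capacity of Stahl's minimal condenser \cite{St}, then $\rho_{n,\infty}^{1/n}\to e^{-2\tau}$ by a theorem of Gonchar and Rakhmanov \cite{GR}. The same holds for $\rho_{n,2}$ \cite{BSY}; see \cite{BSY2} for recent developments. Finer asymptotics are available for Markov functions \cite{BSW}, for complex densities on a segment \cite{Y}, and for a single analytic arc \cite{Ap}. On contours with junctions, strong asymptotics were obtained for Pad\'e approximants under genericity conditions \cite{AY}. The sequel \cite{BBCCZ} to \cite{BCQ} gives explicit lower bounds for Blaschke products. We know of no earlier work that settles the conjecture, or that determines the errors within constant factors for all algebraic functions.

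We first replace \eqref{old} by a stronger bound, which comes with a converse (Theorem~\ref{trace}). We then prove the conjecture, even without symmetry of the contour (Theorem~\ref{conj}), and show that $\sqrt{n+1}$ cannot be improved in it (Theorem~\ref{sharp}). The factor is nevertheless superfluous in the two cases that motivated the question. On geodesic arcs this is Proposition~\ref{geo}. For algebraic branchpoints it follows from our main result, Theorem~\ref{main}, which gives
\[
c\,e^{-2n\tau}\le\rho_{n,2}\le s_n\le\rho_{n,\infty}\le C\,e^{-2n\tau}\qquad\text{for all }n.
\]
The proof rests on a maximum principle for Wronskians (Lemma~\ref{wr}). This lemma is inspired by the second main theorem of Nevanlinna theory for moving targets \cite{Ste,Yam}, but does not use it.

Section~\ref{prelim} fixes notation and recalls known results. Section~\ref{lower} contains the general bounds and their applications to Cauchy integrals. Section~\ref{exact} deals with branchpoints.

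\section{Notations and Preliminaries}\label{prelim}
We write $\DD$ for the unit disk, $\TT$ for its boundary, and $\|\cdot\|_p$, $d_p$ for the norm and distance in $L^p(\TT)$ with normalized measure. The Hardy spaces are $H^p$, the orthogonal complement of $H^2$ is $\bar H^{2,0}$, and $\bP_+$, $\bP_-$ are the projections onto $H^2$ and $\bar H^{2,0}$. Let $B_n$ be the set of Blaschke products of degree at most $n$, and $H^p_n=B_n^{-1}H^p$. Let $\cR_{n-1,n}$ consist of the quotients of a polynomial of degree less than $n$ by a polynomial of degree at most $n$ with no zero on $\TT$. For $f\in\bar H^{2,0}$ we put
\[
\rho_{n,p}=d_p(f,\cR_{n-1,n}),\qquad s_n=d_\infty(f,H^\infty_n),\qquad \varphi_b=\bP_-(bf).
\]
The map $u\mapsto\bP_-(fu)$ is denoted by $A_f$ on $H^\infty$ and by $\Gamma_f$ on $H^2$. The winding number on $\TT$ is $\wind$. Positive constants $c,C,K$ may depend on $f$ and may change from line to line.

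We use the following facts about $L^2$ approximation. If $b\in B_n$ and $\psi\in H^2\ominus bH^2$, then $\psi/b\in\cR_{n-1,n}$. The choice $\psi=\bP_+(bf)$ gives an approximant whose error has modulus $|\varphi_b|$, and $\rho_{n,2}=\min_{b\in B_n}\|\varphi_b\|_2$ \cite[prop.~1]{BCQ}. A best approximant $r$ lies in $\bar H^{2,0}$, and $b^2(f-r)\in\bar H^{2,0}$ when $b$ is the Blaschke product vanishing at the poles of $r$ \cite{Levin}. Moreover $\rho_{n,2}$ is the distance, in operator norm, from $A_f$ to the weak-* continuous operators of rank at most $n$ \cite[thm.~8.1]{BS}.

We also use the Adamjan-Arov-Krein (AAK) theorem \cite{AAK}, \cite[ch.~4, sec.~1]{Pe}. For continuous $f$, the numbers $s_0\ge s_1\ge\cdots$ are the singular values of $\Gamma_f$. The best approximant $F\in H_n^\infty$ satisfies $f-F=\Gamma_f(v_n)/v_n$ and $|f-F|=s_n$ on $\TT$. Suppose that $s_n>0$ has multiplicity $\mu$ and that $k$ is the first index with $s_k=s_n$. Then $F\in H_k^\infty$, and the Toeplitz operator with symbol $f-F$ has a kernel of dimension $2k+\mu$. If $f$ is holomorphic near $\TT$, so are $v_n$, $\Gamma_f(v_n)$ and hence $f-F$, and then $\wind(f-F)=-2k-\mu$. As $k+\mu\ge n+1$, the Blaschke product $b$ vanishing at the poles of $F$ satisfies
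\begin{equation}\label{wind}
\wind\bigl(b(f-F)\bigr)\le-(n+1).
\end{equation}

A \emph{contour} is a compact set $G\subset\DD$, with connected complement, made of finitely many disjoint open analytic arcs of finite length and their endpoints. Let $g$ be continuous on $\overline\DD$, harmonic in $\DD\setminus G$, zero on $G$ and equal to a constant $\tau$ on $\TT$, with flux $2\pi$ through $\TT$. Thus $1/\tau$ is the capacity of the condenser $(G,\TT)$, and $d\mu_y=|\nabla g|\,|dz|/2\pi$ is a probability measure on the level line $\{g=y\}$ for $0<y\le\tau$.

The contour is \emph{symmetric} if the two normal derivatives of $g$ agree on each open arc. In that case $(\partial g)^2$ extends holomorphically across the arcs. Being integrable, it has at most simple poles at their endpoints. By the normal form of quadratic differentials \cite[sec.~6]{Str}, each point of $G$ is the origin of a conformal coordinate $\zeta$ in which
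\begin{equation}\label{normal}
g=|\operatorname{Im}\zeta^{m/2}|,
\end{equation}
where $m\ge1$ is the number of arcs issuing from that point.

As in \cite{BCQ}, we consider Cauchy integrals
\begin{equation}\label{cauchy}
f(z)=\frac1{2i\pi}\int_G\frac{h(\xi)}{z-\xi}\,d\xi
\end{equation}
under the following hypothesis.
\begin{itemize}
\item[(H)] The density $h$ is summable and not a.e.\ zero. On each closed arc $h=|h|e^{i\vartheta}$, where $\vartheta$ is continuous apart from finitely many jumps of size $\pi$.
\end{itemize}
For $b\in H^\infty$, the function $\varphi_b$ is then the Cauchy integral of $bh$.

\section{Lower bounds}\label{lower}
\subsection{A trace bound and its converse}
Let $U=(u_1,\dots,u_N)$ be a finite family in $H^\infty$ with $\sum|u_j|^2\le1$ on $\TT$. Let $\lambda_0\ge\lambda_1\ge\cdots$ be the eigenvalues of the Gram matrix of the $A_fu_j$. Taking the supremum over all such families, define
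\[
\Lambda_n(f)^2=\sup_U\sum_{k\ge n}\lambda_k.
\]
The first half of the next proof is an Eckart-Young argument. Glover used this principle for a weighted Hankel operator; see the account in the introduction of \cite{BBCCZ}.

\begin{theorem}\label{trace}
For $f\in\bar H^{2,0}$ and $m\ge n\ge0$,
\[
\Bigl(1-\frac n{m+1}\Bigr)^{1/2}\rho_{m,2}\le\Lambda_n(f)\le\rho_{n,2}.
\]
\end{theorem}
{\it Proof:} the operator $T_U=\sum_j\langle\cdot,A_fu_j\rangle A_fu_j$ has the same nonzero eigenvalues as the Gram matrix. Hence
\[
\sum_{k\ge n}\lambda_k=\min_{R\in\mathcal C}\tr\bigl((I-R)T_U\bigr),\qquad \mathcal C=\{R:\ 0\le R\le I,\ \tr R\le n\}.
\]
Let $r$ be a best approximant and $R$ the orthogonal projection onto the range of $A_r$, which has dimension at most $n$. Then $(I-R)A_fu=(I-R)\bP_-((f-r)u)$, so
\[
\tr\bigl((I-R)T_U\bigr)\le\sum_j\|(f-r)u_j\|_2^2\le\rho_{n,2}^2.
\]

Conversely, the $T_U$ form a convex set, and $\mathcal C$ is convex and compact in the weak operator topology. By the minimax theorem \cite{Fan}, some $R\in\mathcal C$ satisfies $\tr((I-R)T_U)\le\Lambda_n(f)^2$ for all $U$. Let $R_m$ project onto eigenvectors of the $m$ largest eigenvalues of $R$. The other eigenvalues are at most $n/(m+1)$, so $I-R\ge(1-\frac n{m+1})(I-R_m)$. Families with one element now give
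\[
\Lambda_n(f)^2\ge\Bigl(1-\frac n{m+1}\Bigr)\|A_f-R_mA_f\|^2.
\]
Since $R_mA_f$ is weak-* continuous of rank at most $m$, the last norm is at least $\rho_{m,2}$.\boite

\begin{corollary}
Let $f\in\bar H^{2,0}$ be continuous, $N>n$ and $s_{N-1}>0$. If $v_0,\dots,v_{N-1}$ are orthonormal singular vectors for $s_0,\dots,s_{N-1}$, then
\begin{equation}\label{new}
\rho_{n,2}\ge\sqrt{N-n}\;\Bigl\|\sum_{j<N}\frac{|v_j|^2}{s_j^2}\Bigr\|_\infty^{-1/2}.
\end{equation}
\end{corollary}
{\it Proof:} we may assume that the $v_j$ are bounded. The $A_f(v_j/s_j)$ are orthonormal, so it suffices to rescale the family $(v_j/s_j)$.\boite

The choice $N=n+1$ already implies \eqref{old}. For $f=z^{-N}$ and $v_j=z^j$, we get $\rho_{n,2}^2\ge1-n/N$, where \eqref{old} gives $1/(n+1)$. Taking $m=2n$ in Theorem~\ref{trace} shows that $\Lambda_n(f)\ge\rho_{2n,2}/\sqrt2$ for every $f$.

\subsection{Comparing $L^2$ and $L^\infty$ errors}
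\begin{theorem}\label{comp}
Let $f$ be holomorphic in $\{|z|\ge r_1\}$ for some $r_1<1$ and vanish at infinity. If $\liminf\rho_{n,\infty}^{1/n}>0$, then \eqref{chain} holds for all $n\ge0$.
\end{theorem}
{\it Proof:} for every Blaschke product $b$, the coefficient of $z^{-k}$ in $\varphi_b$ is bounded both by $Cr_1^k$ and by $\|\varphi_b\|_2$. Fix $r_2\in(r_1,1)$ and $\theta>0$ with $r_1^{1-\theta}<r_2$. For every $N$ we get
\begin{equation}\label{coef}
\|\varphi_b\|_\infty\le\sqrt N\,\|\varphi_b\|_2+Cr_1^N,\qquad \max_{|z|=r_2}|\varphi_b|\le C\|\varphi_b\|_2^\theta.
\end{equation}
Choose $b\in B_n$ with $\|\varphi_b\|_2=\rho_{n,2}$. Take for $N$ a fixed multiple of $n+1$, so large that $Cr_1^N\le\rho_{n,\infty}/2$. As $\rho_{n,\infty}\le\|\varphi_b\|_\infty$, we obtain $\rho_{n,\infty}\le C\sqrt{n+1}\,\rho_{n,2}$. This proves the second inequality in \eqref{chain}, and also that $s_n\ge e^{-C(n+1)}$.

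For the first inequality, let $F$ be the AAK approximant and $b$ the Blaschke product vanishing at its poles. Put $\phi=b(f-F)$. Then $\bP_-\phi=\varphi_b$ and $\|\phi\|_\infty=s_n\le Cr_1^n$.

We first show that many zeros of $b$ stay away from $\TT$. Factor $b=b_1b_2$, where $b_1$ carries the $k$ zeros in $\{|z|\le r_3\}$. Fix $r_3<1$ so close to $1$ that $|b_2|\ge r_1^{\theta n/2}$ for $|z|\le r_2$. The function $b_1f-\varphi_b/b_2=\bP_+(bf)/b_2$ is holomorphic in that disk. So $\varphi_{b_1}$ is the Cauchy integral of $\varphi_b/b_2$ over $\{|z|=r_2\}$, and \eqref{coef} gives
\[
e^{-C(k+1)}\le s_k\le\|\varphi_{b_1}\|_\infty\le Cr_1^{\theta n/2}.
\]
Hence $k\ge cn-C$. Consequently $|1/b|\le Ce^{-c_1n}$ on $\{|z|=2\}$ for some $c_1>0$.

Put $\nu=\lceil c_1(n+1)\rceil$. Define $\phi_1$ by multiplying the $j$-th Fourier coefficient of $\phi$ by
\[
\sum_{i=0}^J\bigl(1-|j+i\nu|/\nu\bigr)_+.
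\]
This multiplier comes from $J+1$ modulated Fej\'er kernels, so $\|\phi_1\|_\infty\le(J+1)s_n$. It takes values in $[0,1]$, equals $1$ on $[-J\nu,0]$ and vanishes for $j\ge\nu$. For a fixed large $J$ we therefore have $\|\varphi_b-\bP_-\phi_1\|_\infty\le Cr_1^{J\nu}\le s_n$.

The polynomial $\psi=\bP_+\phi_1$ is bounded by $2^\nu s_n$ on $\{|z|=2\}$. Cauchy's formula on that circle gives $\|\bP_+(\psi/b)\|_\infty\le Cs_n$. Now $\psi_b=\psi-b\bP_+(\psi/b)$ lies in $H^2\ominus bH^2$, so $r=(\bP_+(bf)-\psi_b)/b$ belongs to $\cR_{n-1,n}$. Finally,
\[
b(f-r)=(\varphi_b-\bP_-\phi_1)+\phi_1-b\,\bP_+(\psi/b)
\]
is bounded by $Cs_n$.\boite

\subsection{Application to Cauchy integrals on contours}
We can now prove the conjecture of \cite{BCQ}.
\begin{theorem}\label{conj}
If $G$ is any contour and $h$ satisfies (H), then \eqref{chain} holds for the function \eqref{cauchy}.
\end{theorem}
{\it Proof:} by Theorem~\ref{comp}, it suffices to show that $\|\varphi_b\|_2\ge e^{-C(n+1)}$ for all $b\in B_n$. Pick a density point of $\{h\ne0\}$, interior to an arc, at which $\vartheta$ is continuous. Around it choose a conformal coordinate $\zeta=x+iy$, $|\zeta|<2$, in which $G$ is the real diameter. On a small enough scale, $h\,d\xi=e^{i\alpha}\tilde h(x)\,dx$ with $\alpha$ constant and $|\arg\tilde h|\le\pi/3$. Also $|\tilde h|\ge c$ on a set $Z\subset[-1/8,1/8]$ of positive measure. The mean over $Z$ of the logarithm of the modulus of a Blaschke factor is bounded below, uniformly in its zero. By Jensen's inequality, $\int_Z|b|^2dx\ge c\,e^{-Cn}$.

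Let $\chi\ge0$ be smooth, supported in $\{|x|<1,\ |y|<1/4\}$, and equal to $1$ on $\{|x|\le1/2,\ |y|\le1/8\}$. Suppose that $\|\varphi_b\|_2\le\epsilon<1$. The $\varphi_b$ are uniformly bounded in $L^1_{\rm loc}(\CC)$ and on compact sets off $G$. By the two-constants theorem, $|\varphi_b|\le C\epsilon^\theta$ on the part of the support of $\chi$ where $|y|\ge1/8$, for some $\theta>0$.

Apply the Cauchy-Green formula to the test function $\chi(\zeta)\overline{b(\bar\zeta)}e^{-\lambda\zeta^2}$, with $\lambda>0$. It gives
\[
c\,e^{-\lambda/64-Cn}\le\Bigl|\int\chi|b|^2e^{-\lambda x^2}\tilde h\,dx\Bigr|
\le C\iint|\bar\partial\chi|\,|e^{-\lambda\zeta^2}|\,|\varphi_b|
\le C\bigl(e^{-3\lambda/16}+e^{\lambda/16}\epsilon^\theta\bigr).
\]
With $\lambda=4\theta\log(1/\epsilon)$, this yields $\lambda\le C(n+1)$.\boite

\begin{theorem}\label{sharp}
There are a symmetric contour $G$ and a density $h$ satisfying (H) such that
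\[
\limsup_{n\to\infty}\frac{s_n}{\sqrt{n+1}\,\rho_{n,2}}>0.
\]
\end{theorem}
{\it Proof:} fix a small $\delta>0$. The star $\{z:\ z^m\in[0,2^{-m}]\}$ is symmetric, and so is its image $G$ under $z\mapsto(z-\frac12)/(1-\frac z2)$. One arm of $G$ is $I=[-1/2,0]$. Let $\gamma$ be the oriented arc formed by $I$ and an adjacent arm. For $m$ large, both ends of $\gamma$ lie in $\{|z|\le\delta/8\}$.

We take $h=0$ off $\gamma$, and $h$ in the ball $\{\|h-1\|<1/2\}$ of $C(\gamma)$. For each $j$, the set of $h$ such that $s_k>c_0\sqrt{k+1}\,\rho_{k,2}$ for some $k\ge j$ is open. By Baire's theorem, it is enough to prove that it is dense, for an absolute constant $c_0>0$. Polynomials are dense in $C(\gamma)$, so we start from a polynomial density $h_0$. Deforming $\gamma$ to its chord shows that the Cauchy integral $f_0=\sum a_kz^{-k}$ of $h_0$ has $|a_k|\le C(\delta/8)^k$. For large $n$, put
\[
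\frac{P(z)}{z^n}=\sum_{k<n}a_kz^{-k}+\Bigl(\frac\delta2\Bigr)^nz^{-n},\qquad \epsilon=\Bigl(\frac\delta2\Bigr)^{3n},\qquad \tilde f=\frac P{z^n}+\frac\epsilon{z^{3n}}.
\]
On the span of $z^n,\dots,z^{3n-1}$, the operator $\Gamma_{\tilde f}$ is $\epsilon$ times an isometry. Hence $s_{2n-1}(\tilde f)\ge\epsilon$.

To bound the $L^2$ error, set
\[
\Phi=\frac{1+z^n}{1-z^n}-\frac1n\,\frac{1+z}{1-z},\qquad \beta=\frac{\Phi+1}{\Phi-1}.
\]
The pole of $\Phi$ at $1$ cancels, so $\beta$ has degree $n-1$. Since $\Phi$ is imaginary on $\TT$, we have there $|\beta|=1$ and $|\beta-z^{-n}|\le4/(n|1-z|)$. Thus $\|\beta-z^{-n}\|_2\le C_0/\sqrt n$, with $C_0$ absolute.

For $|z|\le\delta/4$ and $n$ large, $|P|\ge\frac12(\delta/2)^n$. So the Taylor polynomial $S$ of $1/P$ of degree $n-1$ satisfies $\epsilon\|S\|_\infty\le2n\delta^n$. Write $PS+z^nT=1$ and define
\[
r=\frac{P+\epsilon\beta T}{z^n-\epsilon\beta S}\in\cR_{2n-2,2n-1},\qquad\text{so that}\qquad r-\frac P{z^n}=\frac{\epsilon\beta}{z^n(z^n-\epsilon\beta S)}.
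\]
It follows that $\rho_{2n-1,2}(\tilde f)\le2C_0\epsilon/\sqrt n$ for large $n$.

It remains to reach $\tilde f$ by a small change of density. On $\{|z|=\delta\}$ we have $|\tilde f-f_0|\le C2^{-n}$. Let $M=\lceil4n\log_2(2/\delta)\rceil$. By the Bernstein-Walsh and Nikolskii inequalities, polynomials $v$ of degree at most $M$ satisfy
\[
\max_{|z|\le\delta}|v|\le CM^2e^{C_1M\sqrt\delta}\int_I|v|,
\]
with $C_1$ absolute. We chose $\delta$ so small that $C_1M\sqrt\delta\le n/2$. By the Hahn-Banach theorem there is $h_1\in L^\infty(I)$, of norm at most $CM^2e^{n/2}2^{-n}=o(1)$, such that
\[
\int_Ivh_1\,d\xi=\int_{|z|=\delta}v\,(\tilde f-f_0)\,dz
\]
for all these $v$. The Cauchy integral of $h_0+h_1$ shares its first $M$ coefficients with $\tilde f$. It therefore differs from $\tilde f$ on $\TT$ by $O(2^{-M})=o(\epsilon/n)$. We conclude by approximating $h_1$ in $L^1$ by a function in $C(\gamma)$ of no larger sup norm.\boite

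\subsection{Application to hyperbolic geodesics}
Under the exact hypotheses of \cite[thm.~6]{BCQ}, the factor $\sqrt{n+1}$ can be dropped. This follows quickly from the reflection argument of \cite[sec.~10]{BS}, once it is applied to the best $L^2$ approximant itself; compare also \cite{BY}.
\begin{prop}\label{geo}
If $G$ is a hyperbolic geodesic segment and $h$ satisfies (H), then $\rho_{n,\infty}\le C\rho_{n,2}$.
\end{prop}
{\it Proof:} let $r$ be a best $L^2$ approximant and $b$ the Blaschke product vanishing at its poles. Then $\varphi_b=b(f-r)$, and $\psi=b^2(f-r)$ equals $\varphi_{b^2}$. Let $\beta$ be the monic polynomial with simple zeros at the jumps of $\vartheta$. The argument of $\beta h\,d\xi$ is continuous along $G$. So there is a polynomial $H$ with $|\arg(e^H\beta h\,d\xi)|\le\pi/3$. Reflection in the geodesic yields a Blaschke product $b^*$ equal to $\bar b$ on $G$. Hence
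\[
\int_G|\beta b^2h|\,|d\xi|\le C\Bigl|\int_Ge^H\beta b^*bh\,d\xi\Bigr|=C\Bigl|\int_\TT e^H\beta b^*\varphi_b\,dz\Bigr|\le C\rho_{n,2}.
\]
Thus $\bP_-(\beta\psi)$, the Cauchy integral of $\beta b^2h$, is bounded on $\TT$ by $C\rho_{n,2}$. So is $\bP_+(\beta\psi)$, a polynomial of bounded degree with $L^2$ norm at most $C\rho_{n,2}$. Therefore $\|f-r\|_\infty=\|\psi\|_\infty\le C\rho_{n,2}$.\boite

\section{Exact rates for functions with branchpoints}\label{exact}
In this section $G$ is a symmetric contour and $f$ is meromorphic in $\DD\setminus G$ and holomorphic near $\TT$. We assume the following.
\begin{itemize}
\item[(B)] The jump of $f$ does not vanish identically on any subarc of $G$. At each $a\in G$, the restrictions of $f$ to the $m$ sectors of \eqref{normal} satisfy one of two conditions:
\begin{itemize}
\item[(i)] they are sums of convergent Puiseux series with finitely many negative powers;
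\item[(ii)] they solve one and the same equation $y'=Ay+B$, where $(z-a)A$ is holomorphic and $B$ is meromorphic at $a$.
\end{itemize}
\end{itemize}
Suppose that a multivalued function is holomorphic for $|z|\ge1$ and continues meromorphically along all paths avoiding a finite set. Its cut of minimal condenser capacity is then a symmetric contour, across each arc of which the jump is nontrivial \cite{St}, \cite[Theorem~S]{BSY}. So (B) holds if the branchpoints are algebraic, in particular for every algebraic function that is not rational. Case (ii) admits in addition such functions as $\prod(z-a_j)^{\alpha_j}$ and $\sum\alpha_j\log(z-a_j)$, with complex $\alpha_j$.

\subsection{A maximum principle for Wronskians}
The point of the next lemma is that its constants do not depend on $u$ and $v$.
\begin{lem}\label{wr}
Let $f_1,\dots,f_q$ be distinct functions holomorphic near $t=0$, and let $\delta>0$ be small enough. There are $C,K$ with the following property. For $u,v$ holomorphic in $\{|t|\le\delta\}$, put
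\[
E_j=uf_j-v,\qquad\cV_j=|uE_j'-u'E_j|+|uE_j|.
\]
If $0<|t|\le\delta$ and $|E_k(t)|=\min_j|E_j(t)|$, then
\[
\cV_k(t)\le C|t|^{-K}\max_{|s|=\delta}\min_j\cV_j(s).
\]
\end{lem}
{\it Proof:} the left side vanishes if $u$ or some $E_j$ is identically zero, so we exclude these cases. Put $\ell=\log(1/|t|)\ge1$, and let $a_{jk}$ be the order of $f_j-f_k$ at $0$. Set
\[
e_j=f_j-\frac vu,\qquad \sigma=\Bigl(\sum_j|e_j|^{-2}\Bigr)^{-1/2},\qquad x_j=\frac{|e_j|}\sigma\ge1,\qquad \pi_j=x_j^{-2}.
\]
Thus $\sum\pi_j=1$. Let $\lambda$ be the point nearest to $\ell^{-1}\log(1/\sigma)$ in a fixed compact interval containing all the $a_{jk}$. Define
\[
\omega_j=te_j'-\lambda e_j,\qquad\omega=\sum_j\pi_j\omega_j,\qquad V=u^2\Bigl(\omega,\frac{\pi_1e_1}\ell,\dots,\frac{\pi_qe_q}\ell\Bigr).
\]
The functions $\pi_j$ and $\lambda$ are bounded and locally Lipschitz for $t\neq0$, while $u^2e_j$ and $u^2e_j'$ are holomorphic. So $V$ is bounded and locally Lipschitz in the punctured disk. Its Euclidean norm is comparable to $|u|^2\cN$, where $\cN=|\omega|+\sigma/\ell$.

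{\it We claim} that, almost everywhere,
\begin{equation}\label{dbar}
|\bar\partial V|\le\frac C{|t|\,\ell}\,|V|.
\end{equation}
For $j\ne k$ we have $\omega_j-\omega_k=(f_j-f_k)(a_{jk}-\lambda+O(t))$. Put $y=|f_j-f_k|/\sigma\le x_j+x_k$. Since $a_{jk}\ell=-\log|f_j-f_k|+O(1)$, the definition of $\lambda$ gives $|a_{jk}-\lambda|\le(C+|\log y|)/\ell$. Hence
\[
|\omega_j-\omega_k|\le\frac\sigma\ell\,y\,(C+|\log y|)\le C\frac\sigma\ell\bigl(x_j^{3/2}+x_k^{3/2}\bigr).
\]
Averaging over $k$ with the weights $\pi_k$, we get
\begin{equation}\label{om}
|\omega_j-\omega|\le C\frac\sigma\ell\,x_j^{3/2},\qquad\Bigl|\frac{\omega_j}{e_j}\Bigr|\le C\frac\cN\sigma\,x_j^{1/2}.
\end{equation}
Write $D=\bar t\,\bar\partial$, so that $D\ell=-1/2$. Then $D\log|e_j|^2=\lambda+\overline{\omega_j/e_j}$, and so
\[
D\log\sigma^2=\sum_j\pi_jD\log|e_j|^2=\lambda+O(\cN/\sigma),\qquad D\pi_j=O\bigl(x_j^{-3/2}\cN/\sigma\bigr).
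\]
At almost every point, either $D\lambda=0$ or $\lambda\ell=-\log\sigma$ nearby. In the second case the terms $\lambda/2$ cancel upon differentiating. In both cases $D\lambda=O(\cN/(\sigma\ell))$. Since $\sum D\pi_j=0$, it follows that
\begin{align*}
D\omega&=\sum_j(D\pi_j)(\omega_j-\omega)-(D\lambda)\sum_j\pi_je_j=O(\cN/\ell),\\
D(\pi_je_j/\ell)&=e_j(D\pi_j)/\ell+\pi_je_j/(2\ell^2)=O(\cN/\ell).
\end{align*}
{\it This proves the claim.}

Append to $V$ a constant component $\eta>0$ and call the result $W$. It still satisfies \eqref{dbar}. Put $\alpha=\langle\bar\partial W,W\rangle/|W|^2$. For smooth $W$, differentiation gives
\[
\partial\bar\partial\log|W|^2=2\operatorname{Re}\partial\alpha+\frac{|(\partial W)^\perp|^2-|(\bar\partial W)^\perp|^2}{|W|^2}\ge2\operatorname{Re}\partial\alpha-\frac{|\bar\partial W|^2}{|W|^2},
\]
where $\perp$ denotes the component orthogonal to $W$. By mollification, the inequality holds for our $W$ in the sense of distributions. With $\varkappa=C/(|t|\ell)$ as in \eqref{dbar}, set
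\[
\phi_1(t)=\frac1\pi\iint_{|s|<\delta}\frac{\alpha(s)}{t-s},\qquad \phi_2(t)=\frac2\pi\iint_{|s|<\delta}\varkappa(s)^2\log|t-s|.
\]
Then $\log|W|^2-2\operatorname{Re}\phi_1+\phi_2$ is subharmonic in the punctured disk. We have $|\phi_1|\le C\ell$ because $|\alpha|\le C/|t|$, and $|\phi_2|\le C\ell$ because $\varkappa^2$ is radial and integrable. Adding a fixed large multiple of $\log|t|$ makes our subharmonic function tend to $-\infty$ at $0$. We apply the maximum principle and let $\eta\to0$, to find
\[
|V(t)|\le C|t|^{-K}\max_{|s|=\delta}|V(s)|.
\]

Finally, if $|e_k|$ is minimal then $x_k\le\sqrt q$. By \eqref{om}, $\cN$ is then comparable to $|\omega_k|+|e_k|/\ell$. As $\cV_k=|u|^2(|e_k'|+|e_k|)$, this gives $c|t|\cV_k/\ell\le|V|\le C\cV_k$. On the boundary circle, $|e_k'-e_j'|\le C|f_j-f_k|\le2C|e_j|$, so that $\cV_k\le C\cV_j$ for every $j$. Zeros of $u$ and of the $E_j$ are covered by continuity.\boite

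\subsection{The main estimate}
Call \emph{vertices} the points of $G$ where $m\ne2$, where a one-sided branch of $f$ is singular, or where the jump vanishes. By (B) they are finite in number, and they cut $G$ into \emph{edges}.

On an edge, the function equal to $g$ on one side and to $-g$ on the other is the imaginary part of a holomorphic function $w=x+iy$. We normalize $w$ to map the edge onto an interval $(0,l)$. By \eqref{normal}, for small $w_0$ the inverse map $z(w)$ extends holomorphically to the \emph{chart}
\[
Q=\{|y|<w_0,\ -|y|<x<l+|y|\},
\]
and $g(z(w))=|y|$ there. Put $d=\min(|w|,|w-l|)$. Near a vertex, $d=|\zeta|^{m/2}$ does not depend on the chart. For $0<y<w_0$, the segments $[0,l]\pm iy$ of all the charts make up the level line $\{g=y\}$, and $d\mu_y=dx/2\pi$ on them.

We call $w\in Q$ \emph{central} if $0\le x\le l$ and $|y|\le w_0/2$. For such $w$, let $B(w)$ be the disk of center $w$ and radius $c_0d(w)$. The constant $c_0\le1/4$ is so small that the doubled disk lies in $Q$.

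The restrictions of $f(z(w))$ to $\{\pm y>0\}$ continue holomorphically to functions $f_\pm$ on $Q$. Put $h=f_+-f_-$. We say that $f$ is \emph{normalized} if it is bounded in $\DD\setminus G$ and the $f_\pm$ are bounded on all charts. In both cases of (B), the branches grow at most like a power at the vertices. So $Pf$ is normalized for a suitable polynomial $P$ with zeros at the vertices and at the poles of $f$, and it still satisfies (B). For normalized $f$ and small $w_0$,
\begin{equation}\label{hb}
|h|\le C,\qquad|h|^{-1}+|h'|\le Cd^{-K}.
\end{equation}

\begin{prop}\label{key}
Let $f$ satisfy (B) and be normalized. There are $L_0,C$ with the following property. Let $L\ge L_0$, let $u\not\equiv0$ and $v$ be holomorphic near $\overline\DD$, and put $E=uf-v$. If $|u|\le e^{L\tau}$ and $|E|\le e^{-L\tau}$ on $\TT$, then, with $y_0=L^{-1/2}$,
\[
\int\log\bigl(|u|e^{-Lg}\bigr)\,d\mu_{y_0}\le C,\qquad\int\log\bigl(|E|e^{Lg}\bigr)\,d\mu_{y_0}\le C.
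\]
\end{prop}
{\it Proof:} all constants, and the terms $o(1)$ as $L\to\infty$, are uniform in $u,v$. Put $N=\max(|u|e^{-Lg},|E|e^{Lg})$, and extend $N$ to $G$ as an upper limit. Then $N\le1$ on $\TT$, and $\log N$ is subharmonic in $\DD\setminus G$. On a chart, with primes denoting $d/dw$, set
\[
E_\pm=uf_\pm-v,\qquad X_\pm=E_\pm e^{\mp iLw},\qquad\Pi=E_+E_-=X_+X_-,\qquad\cW=E_+'E_--E_+E_-'.
\]
Since $E_+-E_-=hu$, we have for $y>0$
\begin{equation}\label{sides}
|E|e^{Lg}=|X_+|,\qquad|h|\,|u|e^{-Lg}=|X_--e^{2iLw}X_+|.
\end{equation}
Symmetric formulas hold for $y<0$. Hence
\begin{equation}\label{NX}
c\max|X_\pm|\le N\le Cd^{-K}\max|X_\pm|.
\end{equation}
We first bound $N$ roughly. We then bound $\Pi$ precisely, and finally average over a level line.

\medskip
{\it Step 1: $N$ and $|X_\pm|$ are at most $e^M$, where $M=C\log^3L$.} With $a$ ranging over the vertices, let
\[
\chi_0(z)=\sum_a\ \sum_{0\le j\le2\log_2L}\log\bigl(|z-a|^2+4^{-j}\bigr).
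\]
On $\overline\DD$ we have $|\chi_0|\le C\log^2L$, and $\Delta\chi_0\ge c(|z-a|+L^{-2})^{-2}$ for each $a$.

Every point of $G$ is the center of a disk with two properties. First, $\log N$ is within $C\log L$ of a subharmonic function on that disk. Second, the mean of $\chi_0$ on its boundary exceeds the central value by at least $c$. Indeed, if $d\ge1/L$ we use the disk $B(w)$. There \eqref{NX} applies, and the Laplacian of $\chi_0$ in the variable $w$ is at least $c/d^2$. If $d<1/L$ we use the disk of radius $L^{-2/m}$ in the variable $z$, where $m$ belongs to the nearby vertex. There $Lg\le C$, so $N$ is comparable to $\max(|u|,|v|)$.

By the mean value inequality, if $K_0$ is a large constant then $\log N+K_0(\log L)\chi_0$ cannot attain its maximum on $G$. The maximum is therefore attained on $\TT$, and Step~1 follows.

\medskip
{\it Step 2: derivatives.} Put
\[
\hat X_\pm=(|X_\pm|^2+e^{-2M})^{1/2},\qquad\kappa=|X_+'|/\hat X_++|X_-'|/\hat X_-.
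\]
The function $\phi=\log\hat X_\pm^2+2M$ is subharmonic and takes values in $[0,4M+1]$. It satisfies $|\nabla\phi|^2+\Delta\phi=4|X_\pm'|^2/\hat X_\pm^2$. Integrate $\Delta\phi$ and $\phi\Delta\phi$ by parts against the square of a cutoff function on the double of $B(w)$. This is Caccioppoli's argument, and it gives
\begin{equation}\label{cacc}
\iint_{B(w)}\kappa^2\le CM^2.
\end{equation}
Moreover $\hat X_+\hat X_-\le|\Pi|+3$ and $\cW=2iL\Pi+X_+'X_--X_+X_-'$. Therefore
\begin{equation}\label{WP}
|\cW-2iL\Pi|\le\kappa\,(|\Pi|+3).
\end{equation}

\medskip
{\it Step 3: the vertices.} Fix a small $\delta>0$. For a vertex $a$, let $S_a$ be $1$ plus the supremum of $|\Pi|$ over the annulus $A_a=\{\delta/2\le d\le2\delta\}$, in all charts ending at $a$. We show that, at central points near $a$,
\begin{equation}\label{vertex}
|\Pi|\le Cd^{-K}S_a\qquad\text{if }L^{-1/4}\le d\le\delta/2.
\end{equation}
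Averaging \eqref{WP} over $B(w)$ and using \eqref{cacc}, we get $|\cW|\le CLS_a$ at central points with $d=\delta$. We carry this bound inwards, to the form
\begin{equation}\label{Win}
|\cW|\le Cd^{-K}LS_a\qquad\text{where }\ \tfrac12L^{-1/4}\le d\le\delta,\quad|y|\ge y_0,\quad|\Pi|\ge1.
\end{equation}
For either sign we have the identity
\begin{equation}\label{id}
\cW=h'uE_\pm-h\,(uE_\pm'-u'E_\pm).
\end{equation}

In case (ii), $dh/dz=Ah$, and \eqref{id} becomes
\[
\frac{\cW}{h}\,\frac{dw}{dz}=u\frac{dv}{dz}-v\frac{du}{dz}-Auv-Bu^2.
\]
The right side is independent of the chart and meromorphic at $a$, with a pole of bounded order. So \eqref{Win} follows from the ordinary maximum principle.

In case (i), write $\zeta=t^\nu$ with $\nu$ a common denominator of the exponents. Apply Lemma~\ref{wr} to all distinct determinations $f_j(t)$ of the Puiseux series at $a$, on the circle corresponding to $d=\delta$. These determinations include the $f_\pm$ of every chart ending at $a$. Note that $|t|$ and $|dt/dw|$ are comparable to powers of $d$.

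On that circle, use in \eqref{id} the sign for which $|E_\pm|$ is smaller. Then $|hu|\le2|E_\mp|$, so $|uE_\pm|\le C|\Pi|$. Hence $\min_j\cV_j\le C(|\cW|+|\Pi|)\le CLS_a$.

Now take a point as in \eqref{Win}, say with $y\ge y_0$. There $|X_-|\ge e^{-M}$, so $|E_+/E_-|\le e^{2M-2\sqrt L}$. Consequently $|f_+-v/u|\le Ce^{-\sqrt L}$. Distinct determinations differ by at least $cd^K$, so $|E_+|$ is the smallest of the $|E_j|$ when $L$ is large. Lemma~\ref{wr}, \eqref{id} and \eqref{hb} now give \eqref{Win}.

If $|\Pi|\ge1$ and $\kappa\le L/4$, then $|\cW|\ge L|\Pi|$ by \eqref{WP}. Let $w$ be as in \eqref{vertex}. By \eqref{Win}, the bound $|\Pi|\le Cd^{-K}S_a$ holds in $B(w)$ outside the set $\{|y|<y_0\}\cup\{\kappa>L/4\}$. By \eqref{cacc}, this set has relative area $O(L^{-1/4})$ in $B(w)$, and $\log^+|\Pi|\le2M$ on it. Since $ML^{-1/4}\to0$, the mean value inequality for $\log^+|\Pi|$ proves \eqref{vertex}.

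\medskip
{\it Step 4: a global bound for $\Pi$.} Let $\chi_1=\sum_a\log|z-a|$. Fix $\delta_1<\delta/8$ so small that, for each $a$, we have $\chi_1\le\inf_{A_a}\chi_1-1$ on the neighborhood $\{d\le2\delta_1\}$ of $a$. Let $\Omega$ be $\overline\DD$ with the neighborhoods $\{d<\delta_1\}$ removed. On $\Omega$ define
\[
\Theta=\log^+|\Pi/h|\ \text{ where }g\le y_0,\qquad\Theta=\log^+|uE|\ \text{ where }g>y_0.
\]
For $\pm y\ge y_0$ we have $\Pi/h=\mp uE+E^2/h$ and $|E|^2\le e^{2M-2\sqrt L}$. So the two expressions differ by $o(1)$ wherever $|y|\ge y_0$ and $d\ge\delta_1$.

Put $\chi=|z|^2+K_1\chi_1$ and $S=\sup_\Omega(\Theta+\chi)$. We examine three regions.
\begin{itemize}
\item Where $d\le2\delta_1$, \eqref{vertex} gives $\Theta\le C+\sup_{A_a}\Theta$, with $C$ independent of $K_1$. We fix $K_1$ so large that $\Theta+\chi\le S-1$ there.
\item Where $g\le y_0$ and $d\ge2\delta_1$, apply the mean value inequality to $\log^+|\Pi/h|+\chi$ on $B(w)$. The term $|z|^2$ provides a fixed gain, so $\Theta+\chi\le S-c+o(1)$.
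\item Where $g>y_0$, the function $\Theta+\chi$ is subharmonic. By the first two cases, its boundary values off $\TT$ are at most $S-c+o(1)$.
\end{itemize}
As $\Theta=0$ on $\TT$, we conclude that $S\le\max_\TT\chi$ for large $L$. Thus $\Theta\le C$ on $\Omega$, and $S_a\le C$. Together with \eqref{vertex}, this gives
\begin{equation}\label{Pi}
|\Pi|\le Cd^{-K}\qquad\text{at all central points with }d\ge L^{-1/4}.
\end{equation}

\medskip
{\it Step 5: averaging.} The points of $\{g=y_0\}$ with $\min(x,l-x)<L^{-1/4}$ contribute at most $CML^{-1/4}$ to either integral, by Step~1. For the other values of $x$, we pair the points $x\pm iy_0$. By \eqref{sides} and the inequality $e^{M-2Ly_0}\le e^{-M}$, we have at these two points
\[
|E|e^{Lg}\le\hat X_\pm,\qquad|u|e^{-Lg}\le Cd^{-K}\hat X_\mp.
\]
So each pair involves $\hat X_+$ once and $\hat X_-$ once. Since $|\nabla\log\hat X_\pm|\le\kappa$, the sum of the two values of either integrand is at most
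\[
\log(\hat X_+\hat X_-)(x)+\int_{-y_0}^{y_0}\kappa(x+iy)\,dy+C+K\log^+\frac1{d(x)}.
\]
By \eqref{Pi}, all terms except the second have an integral in $x$ that is bounded above. The rectangle swept by the second term is covered by $O(\log L)$ disks $B(w)$. By \eqref{cacc} and the Schwarz inequality, its contribution is $O(M\sqrt{y_0\log L})=o(1)$.\boite

\subsection{The rate of approximation}
\begin{theorem}\label{main}
Let $G$ be a symmetric contour and $1/\tau$ the capacity of the condenser $(G,\TT)$. Let $f$ be meromorphic off $G$, holomorphic for $|z|\ge1$, zero at infinity, and satisfy (B). There are $c,C>0$ such that, for all $n\ge0$ and $1\le p\le\infty$,
\[
c\,e^{-2n\tau}\le d_p(f,H_n^p)\le d_p(f,\cR_{n-1,n})\le C\,e^{-2n\tau}.
\]
In particular $\rho_{n,\infty}\le C\rho_{n,2}$.
\end{theorem}
{\it Proof:} choose a polynomial $P$ with no zero on $\TT$ such that $Pf$ is normalized and $|P|\le1$ on $\TT$. We apply Proposition~\ref{key} to $Pf$. Let $\phi$ be holomorphic on $\{y_0\le g\le\tau\}$ with no zero on $\TT$. Green's formula gives
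\[
\int\log|\phi|\,d\mu_{y_0}\ge\int\log|\phi|\,d\mu_\tau-(\tau-y_0)\wind\phi,
\]
since each zero of $\phi$ adds a nonnegative term to the right side. So, provided $u$, respectively $E$, has no zero on $\TT$, the proposition yields
\begin{align}
\int\log\bigl(|u|e^{-L\tau}\bigr)d\mu_\tau+(\tau-y_0)(L-\wind u)&\le C,\label{I}\\
\int\log\bigl(|E|e^{L\tau}\bigr)d\mu_\tau-(\tau-y_0)(L+\wind E)&\le C.\label{II}
\end{align}
We may assume that $y_0\le\tau/2$.

For the lower bound it is enough to treat $p=1$. By density, we need only consider approximants $F$ such that $bF$ is a polynomial for some $b\in B_n$. Write $\epsilon=\|f-F\|_1=e^{-2L\tau}$, which is positive because $f$ has a jump. Let $O$ be the outer function with
\[
|O|=\bigl(1+|f-F|^2/\epsilon^2\bigr)^{-1/2}\quad\text{on }\TT.
\]
This modulus is positive and real analytic, so $O$ is holomorphic and zero-free near $\overline\DD$. Since $\mu_\tau$ has a bounded density,
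\[
\int\log|O|\,d\mu_\tau\ge-\frac1\epsilon\int|f-F|\,d\mu_\tau\ge-C.
\]
Take $u=e^{L\tau}bO$ and $v=PuF$, so that $E=Pu(f-F)$. The required bounds hold on $\TT$, and $\wind u\le n$. Thus either $L<L_0$, or \eqref{I} gives $L\le n+C$. In both cases $\epsilon\ge c\,e^{-2n\tau}$.

For the upper bound, let $F$ be the AAK approximant and $b$ the Blaschke product vanishing at its poles. Write $s_n=e^{-2L\tau}$, so that $L\ge L_0$ for large $n$. Take $u=e^{L\tau}b$ and $v=PuF$. Then $|E|e^{L\tau}=|P|$ on $\TT$, and $\wind E\le\deg P-n-1$ by \eqref{wind}. Inequality \eqref{II} gives $n\le L+C$, that is, $s_n\le Ce^{-2n\tau}$. By the lower bound, Theorem~\ref{comp} applies. It shows that $\rho_{n,\infty}\le Cs_n$, which gives the upper bound for every $p$.\boite

Some cases remain open. Hypothesis (B) excludes essential singularities, as well as vertices where irrational powers or logarithms are mixed without a common first order equation. For multivalued functions with finitely many branchpoints of any kind, \eqref{chain} still follows from Theorem~\ref{comp} and the $n$-th root asymptotics of \cite{BSY}, but we have not removed the factor $\sqrt{n+1}$. The density in Theorem~\ref{sharp} is continuous and zero-free on two arms of the contour and vanishes on the others. We do not know the optimal factor for densities satisfying (H) that are nonzero almost everywhere on a symmetric contour.

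\end{document}
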